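\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Id}{\mathbf{1}}


\begin{document}
\title[CR maps from hyperquadrics into tubes]{A short proof of the classification of CR maps from hyperquadrics into tubes over null cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Hien, Reiter, and Son, of transversal CR maps from a hyperquadric of signature $l>0$ in $\C^n$, $n\geq 3$, into the tube over a null cone in $\C^{n+1}$. The mapping equation implies that one polynomial of degree at most two divides another. This determines the image of the map, and the image determines the map up to a source automorphism. For $n=3$ the proof also yields a class that is missing from the original list: there are seven equivalence classes, not six.
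\end{abstract}

\maketitle

\section{Introduction}

This paper concerns CR maps from an indefinite real hyperquadric into the tube over the null cone of a real symmetric form, in codimension one. The question descends from the work of Webster \cite{We}, Faran \cite{Fa}, and Huang \cite{Hu} on maps between spheres. In signature zero the tube is locally the smooth boundary part of a classical domain of type IV. Maps from the sphere in $\C^n$ into it were classified by Xiao--Yuan \cite{XY} for $n\geq4$, and by Reiter--Son \cite{RS1,RS2} for $n=2,3$. Hien--Reiter--Son \cite{HRS} treated positive signature. Their proof normalizes the $2$-jet of the map, computes the map and its transversal derivative along the first Segre set, and derives and solves a system of equations for the components, partly by computer algebra. Our purpose is to replace these computations by one divisibility statement.

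We write $z=(z_1,\dots,z_{n-1})$ as a row vector. Let $D$ be the diagonal matrix whose first $l$ entries are $-1$ and whose other $n-1-l$ entries are $1$, and put $\langle a,b\rangle=aDb^t$. The source $\HH=\HH^{2n-1}_l\subset\C^n$ and the local model $\X=\X^{2n+1}_l\subset\C^{n+1}$ of the tube are
\begin{align*}
\HH&=\{\rho=0\}, & \rho(z,w)&=\Im w-\langle z,\bar z\rangle,\\
\X&=\{\rho'=0,\ |\zeta|<1\}, & \rho'(z,\zeta,w)&=(1-|\zeta|^2)\Im w-\langle z,\bar z\rangle-\Re(\bar\zeta\, zz^t).
\end{align*}
An \emph{automorphism} of $\HH$ or $\X$ means a germ of a CR diffeomorphism of that hypersurface, which may move the base point. Two germs of maps $H,H'$ are \emph{equivalent} if $H'=\gamma\circ H\circ\Psi$ for automorphisms $\gamma$ of $\X$ and $\Psi$ of $\HH$.

The model maps are
\[
\ell(z,w)=(z,0,w),\qquad I(z,w)=\frac{2(z,w,w)}{1+\sqrt{1-4i(zz^t-iw^2)}},
\]
and, when $n=3$,
\begin{equation}\label{e:HP}
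H_P(z,w)=\frac{(z+iwzP,\ 2zPz^t,\ w)}{1+\varepsilon w^2},\qquad
P=\begin{pmatrix}\alpha&i\beta\\ i\beta&-\alpha\end{pmatrix},
\end{equation}
where $\alpha,\beta\in\R$ and $\varepsilon=\det P$.

\begin{theorem}\label{t:main}
Let $n\geq3$ and $1\leq l<n-1$. Let $U\subset\HH$ be open, let $H\colon U\to\X$ be a transversal CR map of class $C^1$, and let $p\in U$.
\begin{enumerate}
\renewcommand{\labelenumi}{\Roman{enumi}.}
\item For $n=3$, the germ $(H,p)$ is equivalent to exactly one of the germs at $0$ of $I$ and $H_j=H_{P_j}$, $1\leq j\leq6$, where
\begin{gather*}
P_1=0,\qquad P_2=\begin{pmatrix}1&i\\ i&-1\end{pmatrix},\qquad P_3=-P_2,\\
P_4=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad P_5=\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad P_6=-P_4.
\end{gather*}
\item For $n\geq4$, the germ $(H,p)$ is equivalent to exactly one of the germs at $0$ of $\ell$ and $I$.
\end{enumerate}
If $U$ is connected, the class does not depend on $p$.
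\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{HRS} with one necessary correction. The list there does not contain $H_6$, and we prove that $H_6$ is equivalent to none of the other maps. So part I is not true as printed in \cite{HRS}. The class is lost in the final reduction of the family $H_P$, where the region $\alpha^2>\beta^2$ is parametrized with $\alpha$ a positive multiple of a hyperbolic cosine. This leaves out $\alpha<0$.
\end{remark}

Several ingredients come from earlier work. The normalization is part of the one in \cite{RS2,HRS}, which follows \cite{Hu}. Restriction to Segre sets is a standard technique \cite{BER}, and the first two formulas of \eqref{e:segre} below are in \cite{RS2,HRS}. Those papers also use an extra coordinate to map $\X$ into a hyperquadric; compare \cite{XY}. Reading the mapping equation as an orthogonality relation is in the spirit of Gao--Ng \cite{GN}. The invariant that separates the classes is the CR Ahlfors tensor of Lamel--Son \cite{LS}, in the form used in \cite{RS2,HRS}. What we add is the divisibility in Proposition~\ref{p:div}, and the observation that one need only find the image of the map. No result of \cite{RS1,RS2,HRS} is assumed.

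Section~\ref{s:norm} describes the automorphisms, normalizes the map, and checks the model maps. Section~\ref{s:class} proves Theorem~\ref{t:main}.

\section{Normalization for Theorem \ref{t:main}}\label{s:norm}

We use four classical results.
\begin{itemize}
\item \emph{Lewy's theorem} \cite{BER}. If the Levi form of a smooth real hypersurface has eigenvalues of both signs at a point, then $C^1$ CR functions extend holomorphically to a neighborhood of that point.
\item \emph{Witt's theorem} \cite{Ar}. An injective linear isometry from a subspace of a nondegenerate real quadratic space into that space extends to an orthogonal transformation.
\item \emph{Automorphisms of $\HH$} \cite{CM}. They act transitively. Each automorphism $\Psi$ is linear fractional and satisfies $\rho\circ\Psi=\pm|k|^2\rho$ with $k$ holomorphic and nonvanishing.
\item \emph{Liouville's theorem} (\cite{Oc}; see also \cite[Theorem 1.7]{Ka}). A biholomorphism between connected open subsets of a smooth complex projective quadric of dimension at least $3$, whose differential preserves the null cones, is induced by a complex orthogonal transformation.
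\end{itemize}
Liouville's theorem is needed only to show that the listed maps are inequivalent.

By Lewy's theorem, $H$ is holomorphic near $p$. Hence
\begin{equation}\label{e:Q}
\rho'\circ H=Q\rho
\end{equation}
with $Q$ real-analytic, and transversality means that $Q(p)\neq0$.

\subsection{Automorphisms of the target}
On $V=\C^{n+3}$, with coordinates $X=(s,z,\zeta,w,\xi)$, consider the nondegenerate symmetric bilinear form and the antilinear involution given by
\[
(X,X)=zz^t-iw\zeta-s\xi,\qquad \sigma X=(-\bar\zeta,\ \bar zD,\ -\bar s,\ i\bar\xi,\ i\bar w).
\]
Since $(\sigma X,\sigma X)=\overline{(X,X)}$, the space $V$ is the complexification of a real quadratic space. Let $G$ be the orthogonal group of that real space. It consists of the linear maps of $V$ that preserve both $(\,,\,)$ and the Hermitian form
\[
h(X)=-(X,\sigma X)=\Im(w\bar s)-\langle z,\bar z\rangle-\Re(\xi\bar\zeta).
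\]
For $x=(z,\zeta,w)$ put
\[
\hat x=(1,z,\zeta,w,zz^t-iw\zeta).
\]
This identifies $\C^{n+1}$ with the chart $s\neq0$ of the projective quadric $(X,X)=0$, and $h(\hat x)=\rho'(x)$. Thus elements of $G$ induce automorphisms of $\X$.

If $x\in\X$, then $\hat x$ and $\sigma\hat x$ span a totally isotropic subspace. They are independent, since their $(s,\zeta)$-coordinates are $(1,\zeta)$ and $(-\bar\zeta,-1)$. By Witt's theorem, some element of $G$ sends $\hat x$ to $\hat0$. So $\X$ is homogeneous.

\begin{proposition}\label{p:aut}
Every automorphism $\gamma$ of $\X$ is rational and satisfies $\rho'\circ\gamma=\pm|k|^2\rho'$ with $k$ holomorphic and nonvanishing.
\end{proposition}

\begin{proof}
This holds for elements of $G$, so we may assume that $\gamma$ is a germ at $0$ fixing $0$. Lewy's theorem, applied to $\gamma$ and $\gamma^{-1}$, shows that $\gamma$ is biholomorphic. It therefore maps each Segre variety $\Sigma_y=\{x:(\hat x,\sigma\hat y)=0\}$ into $\Sigma_{\gamma(y)}$.

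In the tangent space $\hat x^\perp/\C\hat x$ of the quadric at $x\in\Sigma_y$, the hyperplane $T_x\Sigma_y$ is the orthogonal complement of the null vector $\sigma\hat y$. As $y$ runs through $\Sigma_x$, the directions of these vectors fill an open part of the projectivized null cone, which is irreducible. Hence $d\gamma_x$ preserves the null cones. By Liouville's theorem, $\gamma$ is induced by a complex orthogonal map $T$. In particular it is rational.

The vectors $\hat x$ with $x\in\Sigma_y$ span $(\sigma\hat y)^\perp$ and satisfy $(T\hat x,\sigma T\hat y)=0$. Thus $T^{-1}\sigma T\hat y\in\C\sigma\hat y$, and every $\hat y$ with $y$ small is an eigenvector of the linear map $\sigma T^{-1}\sigma T$. The eigenvalue is continuous in $y$, hence constant, and the vectors $\hat y$ span $V$. So $\sigma T$ is a multiple of $T\sigma$, and $h\circ T$ is a nonzero real multiple of $h$. Since $\widehat{\gamma(x)}$ equals $T\hat x$ times a nonvanishing holomorphic function, the claim follows.
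\end{proof}

\subsection{A partial normal form}
We write $H=(f,\phi,g)$ and set
\[
\psi=ff^t-ig\phi,\qquad\text{so that}\qquad \hat H=(1,f,\phi,g,\psi).
\]
The identity matrix is denoted by $\Id$.

\begin{proposition}\label{p:nf}
Every transversal germ is equivalent to a germ at $0$ with
\begin{equation}\label{e:nf}
(f,\phi,g)=(z,\lambda w,w)+O(2),\qquad \phi(z,0)=2zPz^t+O(3),
\end{equation}
where $\lambda\in\C$ and $P$ is a symmetric matrix with real trace.
\end{proposition}

\begin{proof}
By homogeneity, assume $p=0$ and $H(0)=0$. Write $f(z,0)=zE+O(2)$. The linear terms and the terms $z_j\bar z_k$ in \eqref{e:Q} give
\[
g=Q(0)w+O(2),\qquad \langle zE,\overline{zE}\rangle=Q(0)\langle z,\bar z\rangle.
\]
So $(z,w)\mapsto(zE,Q(0)w)$ is an automorphism of $\HH$. Composing with its inverse, we obtain
\[
H=(z+cw,\ za^t+\lambda w,\ w)+O(2),\qquad a,c\in\C^{n-1}.
\]

On the $\sigma$-invariant subspace $\{w=\xi=0\}$ of $V$, the map
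\[
(s,z,\zeta)\mapsto(s+\langle z,\bar a\rangle,\ z,\ \zeta-za^t)
\]
is an isometry commuting with $\sigma$. Extend it to an element of $G$ by Witt's theorem. The extension fixes $\hat0$ and preserves the coordinate $w=-2i(X,\sigma\hat0)$. Composing $H$ with it makes $a=0$, with new values of $c$ and $\lambda$. We then make $c=0$ by precomposing with the automorphism
\[
(z,w)\mapsto\frac{(z-cw,\ w)}{1+2i\langle z,\bar c\rangle-i\langle c,\bar c\rangle w}.
\]
Finally, for $r\in\R$ the map $X\mapsto(s+rw,z,\zeta+ir\xi,w,\xi)$ lies in $G$. It leaves the $1$-jet of $H$ unchanged and adds $\frac{ir}{2}\Id$ to $P$. A suitable $r$ makes $\tr P$ real.
\end{proof}

In particular, transversal germs are immersions. This is why it suffices to find their images.

\begin{proposition}\label{p:image}
Let $H,H'$ be transversal germs at $0$ with $H(0)=H'(0)=0$. If their images lie in the same smooth complex hypersurface $S\subset\C^{n+1}$, then they are equivalent.
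\end{proposition}

\begin{proof}
Both are germs of biholomorphisms onto $S$. By \eqref{e:Q}, both map $\HH$ onto $S\cap\X$. Hence $H'^{-1}\circ H$ is an automorphism of $\HH$.
\end{proof}

\subsection{The model maps and the CR Ahlfors tensor}\label{ss:models}
The CR Ahlfors tensor $\mathcal A(H)$ is the complex Hessian of $\log|Q|$, restricted to $T^{(1,0)}\HH$. By Proposition~\ref{p:aut} and its counterpart for $\HH$, the factor of $\gamma\circ H\circ\Psi$ is $\pm|k|^2\,Q\circ\Psi$ with $k$ holomorphic and nonvanishing. Since $\log|k|^2$ is pluriharmonic, \emph{the signature of $\mathcal A(H)$ at the base point is an invariant of the equivalence class}. So is rationality of the map.

We now verify that the model maps send $\HH$ transversally into $\X$. Clearly $\rho'\circ\ell=\rho$. For $I$, put $s=\frac12\bigl(1+\sqrt{1-4i(zz^t-iw^2)}\bigr)$. Then $s(1-s)=i(zz^t-iw^2)$, so
\[
s\hat I=(s,z,w,w,i(s-1)),\qquad |s|^2\,\rho'\circ I=h(s\hat I)=\rho.
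\]
The map $I$ is not rational, because its radicand is an irreducible polynomial.

For $H_P$ we use the coordinates and parameters
\[
u=z_1+iz_2,\qquad v=z_1-iz_2,\qquad \mu=\alpha+\beta,\qquad \nu=\alpha-\beta.
\]
In these terms,
\[
zz^t=uv,\qquad \langle z,\bar z\rangle=-\Re(u\bar v),\qquad 2zPz^t=\mu u^2+\nu v^2,\qquad \varepsilon=-\mu\nu.
\]
With the $z$-component written in the coordinates $(u,v)$, we have
\begin{equation}\label{e:lift}
(1-\mu\nu w^2)\hat H_P=\bigl(1-\mu\nu w^2,\ (u+i\nu wv,\ v+i\mu wu),\ \mu u^2+\nu v^2,\ w,\ uv\bigr);
\end{equation}
the last entry is correct because the vector on the right is null. Put $A=\mu|u|^2+\nu|v|^2$ and $K=1+\mu\nu|w|^2$. On this vector, the three terms of $h$ are
\[
K\Im w,\qquad K\Re(u\bar v)-A\Im w,\qquad -A\Re(u\bar v).
\]
Their sum is $(K-A)\rho$. Hence $H_P$ is a transversal map into $\X$, with
\begin{equation}\label{e:ahl}
Q=\frac{1+\mu\nu|w|^2-\mu|u|^2-\nu|v|^2}{|1-\mu\nu w^2|^2},\qquad
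\mathcal A(H_P)\big|_0=-\mu|du|^2-\nu|dv|^2.
\end{equation}

\section{The classification}\label{s:class}

Let $H$ be in the form \eqref{e:nf}, and put $B(z)=2zPz^t$. Complexifying $h(\hat H)=0$ on $\HH$ gives the mapping equation
\begin{equation}\label{e:map}
g-\bar g-2i\langle f,\bar f\rangle-i(\psi\bar\phi+\phi\bar\psi)=0\qquad\text{when}\quad w-\tau=2i\langle z,\chi\rangle.
\end{equation}
Here unbarred functions are evaluated at $(z,w)$, barred ones at $(\chi,\tau)$, and all variables are small. A subscript $0$ denotes restriction to the first Segre set $\{w=0\}$.

\begin{proposition}\label{p:segre}
We have
\begin{equation}\label{e:segre}
g_0=0,\qquad f_0=(1+i\bar\lambda\psi_0)z,\qquad \psi_0=f_0f_0^t,\qquad \phi_0=B(f_0).
\end{equation}
If $P$ is a multiple of $\Id$, then $P=0$. If $n=3$, then $P$ has the form in \eqref{e:HP}.
\end{proposition}

\begin{proof}
In \eqref{e:map} take $w=0$ and $\tau=-2i\langle z,\chi\rangle$, and expand in $\chi$. The constant term gives $g_0=0$, and hence $\psi_0=f_0f_0^t$. The linear terms give $\langle f_0,\chi\rangle=(1+i\bar\lambda\psi_0)\langle z,\chi\rangle$, which is the second formula.

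Now take $w=\tau=0$ and $\langle z,\chi\rangle=0$. Since $f_0(z)$ is a multiple of $z$, equation \eqref{e:map} reduces to $\psi_0(z)\bar\phi_0(\chi)+\phi_0(z)\bar\psi_0(\chi)=0$. The constraint is invariant under scaling $\chi$ and $z$ separately. We may therefore take the quadratic terms, first in $\chi$ and then in $z$:
\begin{align}
\psi_0(z)\bar B(\chi)+\phi_0(z)\,\chi\chi^t&=0,\label{e:half}\\
zz^t\,\bar B(\chi)+B(z)\,\chi\chi^t&=0\label{e:gauss}
\end{align}
whenever $\langle z,\chi\rangle=0$. Apply \eqref{e:gauss} with $f_0(z)$ in place of $z$ and subtract it from \eqref{e:half}. This gives $(\phi_0-B(f_0))\,\chi\chi^t=0$. If $zz^t\neq0$, the hyperplane $\langle z,\chi\rangle=0$ contains a vector with $\chi\chi^t\neq0$. Hence $\phi_0=B(f_0)$.

If $P=c\Id$, the same choice of $z$ and $\chi$ in \eqref{e:gauss} gives $c+\bar c=0$. As $\tr P$ is real, $c=0$. If $n=3$, take $\chi=(z_2,z_1)$ in \eqref{e:gauss}. This gives $p_{22}=-\bar p_{11}$ and $p_{12}=-\bar p_{12}$ for the entries of $P$. Since $\tr P=p_{11}-\bar p_{11}$ is real, $p_{11}$ is real.
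\end{proof}

Thus $\hat H$ is a quadratic polynomial on the first Segre set, once $f_0$ is used as the coordinate there. This leads to the main step. For fixed $(z,w)$, define polynomials in $\eta\in\C^{n-1}$ by
\begin{align*}
L(\eta)&=w-2i\langle z,\eta\rangle-i\lambda w\,\eta\eta^t,\\
C(\eta)&=g-2i\langle f,\eta\rangle-i\,\eta(\phi\Id+2\psi\bar P)\eta^t,
\end{align*}
where $f,\phi,g,\psi$ are evaluated at $(z,w)$.

\begin{proposition}\label{p:div}
Every neighborhood of $0$ contains a nonempty open set of points $(z,w)$, with $w\neq0$, at which $L$ divides $C$.
\end{proposition}

\begin{proof}
Put $\tau=0$ in \eqref{e:map}, and use $\eta=\bar f_0(\chi)$ as a local coordinate in place of $\chi$. By \eqref{e:segre},
\[
\bar g=0,\qquad \bar\phi=2\eta\bar P\eta^t,\qquad \bar\psi=\eta\eta^t,\qquad \chi=\frac{\eta}{1-i\lambda\eta\eta^t}.
\]
So \eqref{e:map} says that $C(\eta)=0$ whenever $L(\eta)=0$ and $z,w,\eta$ are small.

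Fix a small $a\in\C^{n-1}$ with $aa^t\neq0$, and let $(z,w)$ be close to $(a,0)$, with $w\neq0$. By the implicit function theorem, $L$ has a regular zero close to $\eta=0$. Hence $C$ vanishes on a nonempty open piece of $\{L=0\}$, and it suffices to show that $L$ is irreducible. This is clear if $\lambda=0$. Otherwise, a translation of $\eta$ turns $L$ into
\[
-i\lambda w\,\eta\eta^t+\frac{i(zz^t-i\lambda w^2)}{\lambda w}.
\]
The constant term is nonzero, so the homogenization is a quadratic form of rank $n\geq3$. Such a form is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the identity theorem, a holomorphic identity obtained from Proposition~\ref{p:div} holds near $0$. Note also that $\psi\not\equiv0$, since $\psi_0=zz^t+O(3)$.

\medskip
\noindent\textbf{Case 1:} $\lambda=0$. Here $L$ has degree one, so $C$ is a product of two affine functions.

\medskip
\noindent\textbf{Subcase 1.1:} $n\geq4$. The matrix $\phi\Id+2\psi\bar P$ of the quadratic part of $C$ has rank at most $2<n-1$. Its determinant is a product of factors $\phi-c\psi$ with constant $c$, and one of them must vanish identically. Restricting $\phi=c\psi$ to $w=0$ gives $2P=c\Id$, so $c=0$ by Proposition~\ref{p:segre}. Thus $H$, like $\ell$, maps into $\{\zeta=0\}$. By Proposition~\ref{p:image}, $H$ is equivalent to $\ell$.

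\medskip
\noindent\textbf{Subcase 1.2:} $n=3$. By Proposition~\ref{p:segre}, $\tr P=0$ and $D\bar PD=P$. The conic
\[
iC(\eta D)=ig+2f\eta^t+\eta(\phi\Id+2\psi P)\eta^t
\]
is degenerate. Using $ff^t=\psi+ig\phi$, we get
\begin{align*}
0=\det\begin{pmatrix}ig&f\\ f^t&\phi\Id+2\psi P\end{pmatrix}
&=ig(\phi^2+4\varepsilon\psi^2)-f(\phi\Id-2\psi P)f^t\\
&=\psi\,\bigl(2fPf^t+4i\varepsilon g\psi-\phi\bigr).
\end{align*}
So $H$ maps into the hypersurface
\[
\zeta=2zPz^t+4i\varepsilon w(zz^t-iw\zeta),
\]
which is smooth at $0$ and depends only on $P$. The map $H_P$ has the form \eqref{e:nf} with $\lambda=0$ and the same $P$, so it maps into the same hypersurface. By Proposition~\ref{p:image}, $H$ is equivalent to $H_P$.

In the coordinates of Section~\ref{ss:models}, the maps $(u,v,w)\mapsto(au,bv,abw)$, with $a,b>0$, and $(u,v,w)\mapsto(v,u,w)$ are automorphisms of $\HH$. Extended by $\zeta\mapsto\zeta$, they are also automorphisms of $\X$. By \eqref{e:lift}, conjugating $H_P$ by them replaces $(\mu,\nu)$ with $(\mu/a^2,\nu/b^2)$ and $(\nu,\mu)$, respectively. Hence the class of $H_P$ depends only on the unordered pair of signs of $\mu$ and $\nu$. There are six such pairs, and each occurs once in our list:
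\[
\begin{array}{c|cccccc}
 &P_1&P_2&P_3&P_4&P_5&P_6\\ \hline
(\mu,\nu)&(0,0)&(2,0)&(-2,0)&(1,1)&(1,-1)&(-1,-1)
\end{array}
\]

\medskip
\noindent\textbf{Case 2:} $\lambda\neq0$. Now $L$ has degree two, so $C=(g/w)L$. Comparing quadratic parts gives
\[
\phi\Id+2\psi\bar P=\lambda g\Id.
\]
Thus $P$ is a multiple of $\Id$. By Proposition~\ref{p:segre}, $P=0$, and so $\phi=\lambda g$. Compose $H$ with the automorphism $(z,\zeta,w)\mapsto(cz,c\zeta/\bar c,|c|^2w)$ of $\X$, where $\bar c^{\,2}=\lambda$. The resulting map, like $I$, has its image in $\{\zeta=w\}$. By Proposition~\ref{p:image}, $H$ is equivalent to $I$.

\medskip
\noindent\textbf{Inequivalence.} The map $I$ is the only one in either list that is not rational. By \eqref{e:ahl} and the table, the tensors $\mathcal A(H_j)|_0$ have six different signatures. In particular, $\mathcal A(H_4)|_0$ is negative definite, $\mathcal A(H_5)|_0$ is indefinite, and $\mathcal A(H_6)|_0$ is positive definite. So the listed germs are pairwise inequivalent.

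\medskip
\noindent\textbf{Independence of $p$.} It suffices to check that these invariants are constant near $0$ for each listed map, since the class of $(H,p)$ is then locally constant in $p$. This is clear for rationality, and for the signature when $\mathcal A(H_j)|_0$ is nondegenerate. In the remaining cases $\nu=0$. Then \eqref{e:ahl} gives $Q=1-\mu|u|^2$ and $\mathcal A(H_j)=-\mu Q^{-2}|du|^2$, whose signature on $T^{(1,0)}\HH$ is constant near $0$.
\end{proof}

\end{document}
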